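# Range of validity of the Sieber–Richter contribution to the spectral form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber–Richter pairs of periodic orbits are held to contribute $-2\tau^2$ to the form factor of any hyperbolic system with time-reversal invariance, whatever its number of freedoms. The general derivations linearize the motion in an encounter and equate the amplitudes of the partners. We remove these approximations for smooth kicked Anosov maps. For maps with one or two freedoms, we prove that the pair sum tends to $-2\tau^2$ at times proportional to the Heisenberg time. No condition on the ratios of Lyapunov exponents is needed. For five or more freedoms the statement is false: we give an analytic map whose pair sum is unbounded.

## 1. Introduction

Chaotic systems are conjectured to share their spectral fluctuations with random matrices [1], and periodic-orbit theory aims to explain why. With time-reversal invariance, the predicted form factor begins as $K(\tau)=2\tau-2\tau^2+\dots$, where $\tau=t/t_H$ and $t_H$ is the Heisenberg time. For a map $f$, the trace formula replaces the form factor by

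$$K=\frac1{t_H}\sum_{x,x'\in \mathrm{Fix}f^t}A_xA_{x'}\,e^{i(S_x-S_{x'})/\hbar},\tag{1}$$

with stability amplitudes $A_x$ and actions $S_x$.

Berry obtained $2\tau$ from the diagonal terms [2]. Sieber and Richter obtained $-2\tau^2$ on surfaces of constant negative curvature, from orbits that differ by the reversal of one loop [3]. Müller [4], Spehner, and Turek and Richter [5] extended this to general hyperbolic systems with two freedoms. The argument was then carried to arbitrarily many freedoms [6] and to all orders in $\tau$ [7]. The rigorous works [8,9] construct partner orbits and estimate their action differences, but do not evaluate the sum.

These derivations rest on a delicate cancellation. An orbit of period $t$ has of order $t^2$ encounters, while $-2\tau^2$ comes from a correction of order $t$ to that number. The leading part is dropped because its integral over the linearized action difference vanishes. For a map with $d$ freedoms, $t_H\sim\hbar^{-d}$, so a relative error $\hbar^d$ in this cancellation is as large as the result. The first corrections are known to cancel in constant curvature [10]. In general, however, the invariant foliations are only Hölder continuous, and the action difference has no Taylor expansion.

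Here we evaluate the sum with the exact actions and the Gutzwiller amplitudes of both partners, including all short loops. It tends to $-2\tau^2$ for $d\le2$, the analogue of flows with up to three freedoms. It can diverge for $d\ge5$, contrary to the dimension-independent conclusion of [6,7]. There are four main steps.

(i) An exact counting identity replaces the minimal loop time.

(ii) The resulting oscillatory integrals are expressed through Van Vleck kernels and estimated by comparison with a unitary operator.

(iii) The first $\hbar$-correction to these kernels is split into a smooth part, a pure phase and a small remainder. This gains the power of $\hbar$ needed for $d=2$.

(iv) For $d=1$ the density of action differences is positive definite, and a Birkhoff invariant limits its smoothness.

Several ingredients have precedents. Unitarity governs the encounter contribution in [11] and, together with counting encounters by their ends, on quantum graphs [12]. WKB propagation beyond the Ehrenfest time was developed in [13]. Birkhoff invariants obstruct the smoothness of Anosov foliations [14]. Divergences due to non-unitarity occur for the discontinuous baker map [15], and the role of the dimension in the accuracy of the trace formula is discussed in [16].

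Our results concern the Sieber–Richter part of (1), not the full quantum form factor. We do not treat flows or billiards, and the cases $d=3,4$ remain open.

Section 2 defines the pair sum and states the results. Section 3 counts encounters, and Section 4 gives the comparison with unitary evolution. Long and short loops are estimated in Section 5 and combined in Section 6. Section 7 and the Appendix treat the counterexample.

## 2. Partner orbits and action difference

### 2.1 Kicked maps

Let $W(q)=\frac12q\cdot Bq+V(q)$ on $\mathbb R^d$. Here $B$ is a symmetric integer matrix with even diagonal, and $V$ is smooth and $\mathbb Z^d$-periodic. We assume $W''\ge2+c$ for some $c>0$. The map $f(q_0,q_1)=(q_1,W'(q_1)-q_0)$ of $\mathbb T^{2d}$ is symplectic, and it is reversed by exchanging $q_0$ and $q_1$. Its orbits lift to solutions of

$$W'(q_j)-q_{j-1}-q_{j+1}=m_j\in\mathbb Z^d.\tag{2}$$

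The difference $y_j$ of two solutions with the same $m_j$ obeys

$$|y_{j-1}|+|y_{j+1}|\ge(2+c)|y_j|.\tag{3}$$

This gives invariant cones, so $f$ is Anosov. Quantization requires $2\pi\hbar=1/N$ with integer $N$, and then $t_H=N^d$. A periodic orbit is the critical point of

$$S=\sum_{j\bmod t}\big[W(q_j)-m_j\cdot q_j-q_j\cdot q_{j+1}\big].\tag{4}$$

By Hill's formula [17], $A_x=|\det(Df^t-1)|^{-1/2}=(\det\mathcal H)^{-1/2}$, where $\mathcal H$ is the Hessian of (4). Since $\mathcal H>0$, all orbits of period $t$ have the same Maslov phase.

We often use the following stability properties. Consider an action of type (4) on chains or cycles, with real $m_j$ and possibly with some sites frozen. The bonds may carry nonnegative weights summing to at most 2 at each site. Such an action is strictly convex and has one critical point. The Neumann series about the diagonal of $\mathcal H$ gives

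$$\|(\mathcal H^{-1})_{ij}\|\le C\vartheta^{\,\mathrm{dist}(i,j)},\qquad \vartheta=2/(2+c).$$

Hence a change of the data at one site has exponentially small effect at distant sites. Differentiating the equations shows that all derivatives of the solution, and of $\log\det\mathcal H$, with respect to such data are bounded independently of the length. There is also a maximum principle: moving the frozen sites by at most $u$ moves every free site by at most $\vartheta u$.

### 2.2 Encounters

Fix $1<\Lambda<1/\vartheta$ and a sufficiently small $r>0$. Let $\eta:\mathbb R^d\to[0,1]$ be smooth, equal to 1 for $|y|\le r$, and supported in $|y|<\Lambda r$.

Given a periodic orbit and a reflection $j\mapsto s-j$ of its sites, let $y_j$ be the shortest representative of $q_j-q_{s-j}$ modulo $\mathbb Z^d$. A *run* is a maximal string of at least two consecutive sites with $|y_j|<\Lambda r$. Inequality (3) holds along it. A run that is its own mirror image is a self-retracing loop and is excluded, as in [4]. Any other run, together with its mirror image, is an *encounter*. Writing $\eta_j=\eta(y_j)$, we give it the weight

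$$\omega=\sum_j\eta_j\eta_{j+1}-\sum_j\eta_{j-1}\eta_j\eta_{j+1},\tag{5}$$

with sums over the run. If two consecutive sites have $|y_j|\le r$, then (3) allows at most one fractional $\eta_j$ at each end, and $\omega=1$. Thus every close encounter counts exactly once, and $\omega$ only tapers off the widest ones.

To construct the partner, cut a bond of the run and its mirror image. Label the sites so that $1,\dots,n$ form one of the two loops, and choose lifts with $y_0=q_0-q_{n+1}$ and $y_1=q_1-q_n$. Adding $(q_0-q_{n+1})\cdot(q_1-q_n)$ to (4) replaces the bonds $(0,1),(n,n+1)$ by $(0,n),(1,n+1)$. The new critical point is the partner $x'$.

The partner does not depend on the lifts. Nor does it depend on the bond chosen within the run: if $y_2$ is also small, lifts with $q_2-q_{n-1}=y_2$ give $m_1=m_n$. We put

$$w=\frac{A_{x'}}{A_x}\,e^{i\Delta/\hbar},\qquad\Delta=S_x-S_{x'}.\tag{6}$$

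Switch on the added term gradually and apply Section 2.1. This shows that $w$ is bounded and $\Delta=O(r^2)$, so we may assume $|\Delta|\le\frac12$. It also shows that freezing sites at distance at least $M$ from the cut changes $\Delta$ and $\log(A_{x'}/A_x)$ only by $O(e^{-\gamma M})$. Throughout, $\gamma$ and $\delta$ denote positive constants.

### 2.3 Statement of the results

Each encounter supplies two mutually time-reversed partners with $t$ points each. The Sieber–Richter sum is therefore defined by

$$K_{\rm SR}=\frac{2t}{N^d}\sum_{x\in\mathrm{Fix}f^t}A_x^2\sum_{\text{encounters}}\omega\,w,\qquad t=\lfloor\tau N^d\rfloor.\tag{7}$$

In place of the energy average, $\langle\cdot\rangle$ denotes the normalized average over $N$ with weights $v(N/N_0)$. Here $v\ge0$ is smooth, nonzero and supported in $[1,2]$.

**Theorem 1.** *Let $d=1$ or $2$. For every $W$ as above and every $\tau>0$,*
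$$\langle K_{\rm SR}\rangle=-2\tau^2+O(N_0^{-\delta}).$$

**Theorem 2.** *Let $d\ge5$ and $W(q)=2|q|^2+(2\pi)^{-2}\cos2\pi q^{(1)}$, where $q^{(1)}$ is the first component of $q$. Fix any $\eta$ and $v$ as above. Then $\langle K_{\rm SR}\rangle$ is unbounded as $N_0\to\infty$, for every $\tau>0$ with at most one exception.*

## 3. Statistics of encounters

### 3.1 Sum rule

We need the following version of the sum rule of Hannay and Ozorio de Almeida [18]:

$$\sum_{x\in\mathrm{Fix}f^t}A_x^2\,g(x,f^nx)=\iint g+O\big(\|g\|_{C^1}e^{-\gamma\min(n,t-n)}\big).\tag{8}$$

If $g$ depends only on its first argument, the error is $O(\|g\|_{C^1}e^{-\gamma t})$.

We derive this from exponential mixing. For a smooth volume-preserving Anosov map of a torus and Lipschitz $F$, the integral $\int F(x,f^nx,f^tx)\,dx$ differs from $\iiint F$ by $O(\|F\|_{\rm Lip}e^{-\gamma\min(n,t-n)})$. The analogous statement holds for two times. Both follow from the Markov coding and the exponential mixing of cylinders in [19].

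Take $F=g(x,f^nx)\varphi_\epsilon(f^tx-x)$, with a mollifier $\varphi_\epsilon$ of width $\epsilon$. Solutions of $f^tx-x=\zeta$ are cyclic solutions of (2) with two of the $m_j$ displaced by $O(|\zeta|)$. By Section 2.1, each stays within $O(|\zeta|)$ of the corresponding periodic orbit, and its determinant changes by a factor $1+O(|\zeta|)$. Changing variables to $\zeta$ gives

$$\int F=\sum_xA_x^2\big[g(x,f^nx)+O(\epsilon\|g\|_{C^1})\big].$$

The case $g=1$ bounds $\sum A_x^2$. A suitable exponentially small $\epsilon$ then gives (8).

### 3.2 Counting identity

For the cut with loop $1,\dots,n$, define

$$\chi=\eta_0\eta_1,\quad\psi=\eta_0\eta_1(1-\eta_2),\quad G_n=\sum_xA_x^2\chi w,\quad J_n=\sum_xA_x^2\psi w.$$

Each reflection has two turning points, which are sites or bonds. Its encounters can be counted on one arc between them. Splitting (5) at a bond $(k,k+1)$ in the middle of that arc gives

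$$\omega=\sum_{j\le k}(1-\eta_{j-1})\eta_j\eta_{j+1}+\sum_{j\ge k}\eta_j\eta_{j+1}(1-\eta_{j+2})-\eta_k\eta_{k+1}.\tag{9}$$

The two sums consist of terms $\psi$, each referring to the loop around the nearer turning point. The last term is $-\chi$. Only loops with $n\ge4$ occur in encounters.

We check that self-retracing runs do not spoil this count. Suppose the run covers the loop $1,\dots,n$, with $n\ge4$. Symmetry and (3) give $|y_1|\ge(1+c)|y_2|$, so $\psi=0$. Any other self-retracing run that contributes to (9) extends from the middle of the arc to a turning point. Halfway along this stretch, (3) makes the separation exponentially small in $t$. By (8), the total weight of such orbits is smaller than any power of $1/N$.

Choose $M=\lceil C_1\log N_0\rceil$ and $n_*=\lceil C_2\log N_0\rceil$, with $C_2\gg C_1\gg1$. Freeze the sites at distance $M$ from the cut in each loop of length at least $n_*$. The resulting weight $w_M$ depends smoothly on $X=(q_0,q_1)$ and $X'=(q_{n+1},q_n)$ if both loops are long. If one loop is short, it depends on $X$ alone. Its $C^1$ norm is at most $NC^M$ in the first case and $NC^{M+n}$ in the second. Up to errors $O(N^{-10d})$, equation (8) gives

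$$J_n=I_\psi,\quad G_n=I_\chi\quad(n_*\le n\le t-n_*),\qquad I_g=\iint g\,w_M\,dX\,dX',$$

$$J_n=\int\psi\,w_M\,dX\quad(4\le n<n_*).\tag{10}$$

There are $t$ reflections, and each loop length below $t/2-1$ occurs $t$ times in (9). Hence the double sum in (7) equals $t\,[\sum_{4\le n\le t/2}J_n-I_\chi+O(|I_\psi|)]$, up to negligible errors. We obtain

$$K_{\rm SR}=\tau^3N^{2d}I_\psi+2\tau^2N^d\mathcal B+O\big(N^d|I_\psi|+|\mathcal B|+N^{-1}\big),\tag{11}$$

$$\mathcal B=-I_\chi+\sum_{4\le n<n_*}(J_n-I_\psi).$$

This holds in every dimension. We take $J_n$ in $\mathcal B$ to mean the integral (10), so that $I_\psi$ and $\mathcal B$ are independent of $\tau$.

## 4. Comparison with unitary evolution

We work on the covering space and follow two orbit stretches at once, with positions $\xi\in\mathbb R^{2d}$ and potential $\mathbb W(q,\bar q)=W(q)+W(\bar q)$. Call a phase $\phi$ *admissible* if $\|\phi''\|\le1$, and if $\nabla\phi(0)$ and all derivatives of order at least three obey fixed bounds. Put $\phi_0=\phi$ and

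$$\phi_{j+1}(\xi_{j+1})=\min_{\xi_j}\big[\phi_j(\xi_j)+\mathbb W(\xi_j)-\xi_j\cdot\xi_{j+1}\big].$$

The minimizers form a trajectory $\xi_0,\dots,\xi_M$, parametrized by any one of its points. For smooth $g$ supported in a fixed ball, the Van Vleck evolution of $ge^{i\phi/\hbar}$ is

$$T_\phi[g](\xi_M)=g(\xi_0)\,\mathcal D_M^{1/2}\,e^{i\phi_M/\hbar},\qquad\mathcal D_j=|\det\partial\xi_0/\partial\xi_j|.$$

It has the same $L^2$ norm as $g$. The exact propagator $U$ is unitary on $L^2(\mathbb R^d)$, with kernel $(2\pi i\hbar)^{-d/2}e^{i(W(q)-q\cdot q')/\hbar}$.

**Proposition.** *(a) For all $M$ and all $\hbar\le1$,*

$$(U\otimes U)^M(ge^{i\phi/\hbar})=T_\phi[g]+O_{L^2}(M\hbar).\tag{12}$$

*(b) Let $N_0\le N\le2N_0$, take $M$ as above, and fix a large integer $s$. There is a unitary $Y$ on $L^2(\mathbb R^d)$, independent of $\phi$ and $g$, and there are functions $g^\sharp,\rho$ supported in $\operatorname{supp}g$, such that*

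$$(Y\otimes Y)(g^\sharp e^{i\phi/\hbar})=T_\phi[g+\rho]+O_{L^2}(M^3\hbar^3),\tag{13}$$

$$\|g^\sharp-g\|_{C^s}=O(\hbar^{1/2}),\qquad(\hbar\partial_\hbar)^p\rho=O(\hbar^{1+\delta})\quad(p=0,1,2).$$

*All bounds are uniform in $\phi$ and proportional to a finite $C^k$ norm of $g$.*

*Proof.* The phases and Jacobians obey

$$\phi_{j+1}''=-(\phi_j''+\mathbb W'')^{-1},\qquad\log\mathcal D_{j+1}=\log\mathcal D_j+\log|\det\phi_{j+1}''|.\tag{14}$$

Thus $\xi_{j+1}\mapsto\xi_j$ contracts by $\theta=1/(1+c)$. Differentiate (14). Each higher derivative of $\phi_j$, and each derivative of $\log\mathcal D_j$, evolves by a linear contraction plus a smooth function of derivatives already controlled and of those of $\mathbb W$. All of them are therefore bounded uniformly in $j$. For $j>i$, every derivative of $\xi_j\mapsto\xi_i$ is $O(\theta^{j-i})$.

Write the amplitude at step $j$ as $\mathcal D_j^{1/2}u$. Stationary phase [20] shows that one step replaces $u$ by

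$$u+i\hbar L_ju-\hbar^2L_j^{(2)}u.$$

Here $L_j$ and $L_j^{(2)}$ are real differential operators in $\xi_j$, of orders two and four, whose coefficients have bounded derivatives.

For an amplitude supported in a unit ball, the remainder is $O(\hbar^3)$ near the image of the ball. Away from the image, integration by parts gives in addition any inverse power of the distance. The map $\xi_j\mapsto\xi_{j+1}$ is uniformly bi-Lipschitz. A partition of unity therefore bounds the $L^2$ norm of the remainder by $\hbar^3$ times a fixed Sobolev norm of the amplitude. That norm is bounded by a $C^k$ norm of $u$, since $\int\mathcal D_j\,d\xi_j$ over the support does not depend on $j$.

Remainders propagate unitarily. Keeping only the leading term gives (a). Keeping three terms gives

$$(U\otimes U)^M(ge^{i\phi/\hbar})=T_\phi[g+i\hbar P_1g-\hbar^2P_2g]+O_{L^2}(M^3\hbar^3),\tag{15}$$

where $P_1=\sum_{j<M}L_j$, $|P_1g|\le CM\|g\|_{C^2}$ and $|P_2g|\le CM^2\|g\|_{C^4}$.

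We split $P_1$ at $j_0=\lfloor\epsilon\log N_0\rfloor$. As a function of $\xi_0$, the early part $g_1=\sum_{j<j_0}L_jg$ has $C^s$ norm at most $C^{j_0}$. This is $O(\hbar^{-1/2})$ for small $\epsilon$. In the late part, $L_jg=e_jg+O(\theta^j)$ with $e_j=L_j1$.

Compare $e_j$ with the corresponding function $e_j^0$ for the initial phase $0$, at the same end point $\xi_M$. The equations of the two trajectories differ only by the bounded source $\nabla\phi(\xi_0)$ at site $0$. Hence the trajectories differ by $O(\vartheta^j)$ at site $j$. The contracting recursions above then give $e_j-e_j^0=O(e^{-\gamma j})$.

For the phase $0$ the two stretches evolve independently. Writing $\xi_M=(a,b)$, we have

$$\sum_{j_0\le j<M}e_j^0=\mathcal E(a)+\mathcal E(b),$$

with a real function $\mathcal E=O(M)$ that does not depend on $\phi$ or $g$.

Apply (15) to $g^\sharp=g-i\hbar g_1$. The resulting amplitude is

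$$g\,[1+i\hbar\mathcal E(a)+i\hbar\mathcal E(b)]+O(\hbar e^{-\gamma j_0}+M^2\hbar^{3/2}).$$

Taking $Y=e^{-i\hbar\mathcal E}U^M$ gives (13). At fixed $N_0$ the dependence on $\hbar$ is explicit, so the derivatives of $\rho$ obey the same bound. ∎

## 5. Contributions of long and short loops

We lift all integrals to the covering space, using a function $\beta\in C_c^\infty(\mathbb R^{2d})$, $\beta\ge0$, whose integer translates sum to 1.

### 5.1 Two long loops

Choose lifts with $m_j=0$ along both stretches. The stretch through $X$ is a chain with frozen ends $a=q_{-M}$ and $b=q_{M+1}$, and we write $X=X_{ab}$. In the notation of Section 4, $\xi_j=(q_{-j},q_{j+1})$ and $\phi=-q_0\cdot q_1$. The chain has action $\phi_M$. Taking Schur complements gives $(\det\mathcal H)^{-1}=\mathcal D_M$, and $dX=\mathcal D_M\,da\,db$.

The other stretch has ends $(a',b')$, and the partner has stretches $(a,b')$ and $(a',b)$. With $T=T_\phi[1]$,

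$$w_M\,dX\,dX'=T(a,b)\,\overline{T(a',b)}\,T(a',b')\,\overline{T(a,b')}\;da\,db\,da'\,db'.\tag{16}$$

Insert fine partitions of unity for the four points $X_{ab},X_{a'b},X_{a'b'},X_{ab'}$, and expand $\beta g(X,X')$ in a Fourier series. Then $I_g$ becomes a rapidly convergent sum of traces $\operatorname{Tr}(T_1T_2^*T_3T_4^*)$, where $T_i$ is the operator with kernel $T_\phi[g_i]$.

Let $O_i$ have kernel $g_i^\sharp(q,q')e^{-iq\cdot q'/\hbar}$, and let $\|\cdot\|_p$ denote the Schatten norms. By (13),

$$T_i=YO_iY^{\mathsf T}+R_i,\qquad\|R_i\|_2\le C\hbar^{1+\delta},\quad\|O_i\|_2\le C,\quad\|O_i\|_\infty\le C\hbar^{d/2}.\tag{17}$$

The last bound follows by expanding $g_i^\sharp$ in plane waves. For the rest of this subsection, let $d\le2$.

*The integral $I_\chi$.* We have $\|O_i\|_4\le C\hbar^{d/4}$. By Hölder's inequality, terms containing some $R_i$ contribute $O(\hbar^{1+3d/4})=O(\hbar^{d+1/2})$. The remaining trace $\operatorname{Tr}(O_1O_2^*O_3O_4^*)$ has the quadratic phase $-(a-a')\cdot(b-b')$. It equals

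$$(2\pi\hbar)^d\Big[\int g_1\bar g_2g_3\bar g_4+O(\hbar^{1/2})\Big].$$

Summing, and using $\int\beta(X)\chi(X,X)\,dX=1$, we find

$$I_\chi=N^{-d}\big[1+O(N^{-1/2})\big].\tag{18}$$

*The integral $I_\psi$.* On the support of $\psi$ we have $|y_2|>r$ and $|y_0|<\Lambda r$. Put $u=|X_{ab}-X_{ab'}|$. The chains $(a,b')$ and $(a',b')$ share their right end, so the maximum principle gives

$$r<|y_2|\le\vartheta\Lambda r+Cu.\tag{19}$$

Since $\vartheta\Lambda<1$, the distance $u$ is bounded below. The same argument applies to $|X_{a'b}-X_{a'b'}|$. We may therefore assume that $g_1,g_4$ have separated supports, and likewise $g_2,g_3$.

Integration by parts gives $\|O_2^*O_3\|_2=O(\hbar^3)$. By (17),

$$\|T_2^*T_3\|_2\le C\big(\hbar^3+\hbar^{d/2+1+\delta}+\hbar^{2+2\delta}\big)\le C\hbar^{d/2+1+\delta}.$$

The same bound holds for $T_4^*T_1$. The Cauchy–Schwarz inequality yields

$$I_\psi=O(N^{-d-2-2\delta}).\tag{20}$$

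### 5.2 One short loop

Let $4\le n<n_*$. Choose lifts with $m_1=\dots=m_{n-2}=0$, and label the loop by $\ell=(m_{n-1},m_n)\in\mathbb Z^{2d}$. Let $\phi(\xi)$ be its critical action with frozen ends $\xi=(q_0,q_{n+1})$, and put $\mathcal D^\ell=1/\det\mathcal H_{[1,n]}$. Then $dX=\mathcal D^\ell d\xi$ and $\nabla\phi=-(q_1,q_n)$.

For a displacement $z$ of the loop, $z\cdot\mathcal H_{[1,n]}z\ge|z_1|^2+|z_n|^2$. This gives $\|\phi''\|\le1$. By Section 2.1, the phases of all contributing loops are uniformly admissible, and the derivatives of $\log\mathcal D^\ell$ are uniformly bounded.

For these loops, bounded $\xi$ means bounded $X$ and $X'$, and each $X$ belongs to boundedly many of them. Hence $\sum_\ell\mathcal D^\ell(0)\le C$.

The reversed loop has the phase $\phi'(q,\bar q)=\phi(\bar q,q)$. The integral (10) becomes

$$J_n=\sum_\ell\mathcal D^\ell(0)\,\Omega_\ell,\qquad\Omega_\ell=\int T_\phi[g]\,\overline{T_{\phi'}[g']}\,d\xi_M.$$

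Here $g=\beta\psi\,(\mathcal D^\ell/\mathcal D^\ell(0))^{1/2}$. The amplitude $g'$ is the same square root with its arguments exchanged, cut off outside a large ball.

The phase $\phi-\phi'$ is nonstationary on $\operatorname{supp}g$. To see this, let $\tilde q$ solve the loop equations with the two ends exchanged, and put

$$u=|\partial_{q_0}(\phi-\phi')|=|q_1-\tilde q_n|.$$

Equation (2) gives $q_2-\tilde q_{n-1}=O(u)$ modulo $\mathbb Z^d$. The maximum principle gives $|\tilde q_{n-1}-q_{n-1}|\le\vartheta|y_0|$. So (19) holds again, and $u$ is bounded below. The overlap of the initial states is therefore $O(\hbar^3)$. Unitarity and (12) give, in every dimension,

$$\Omega_\ell=O(M\hbar),\qquad J_n=O(M\hbar).\tag{21}$$

To improve this, choose nonnegative cutoffs $\hat g,\hat g'$ that equal 1 on the supports of $g,g'$. Take $\hat g$ supported where the phase is still uniformly nonstationary. The measure

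$$d\mu=\hat g\,\hat g'\,(\mathcal D_M\mathcal D_M')^{1/2}\,d\xi_M$$

has bounded mass, and $\Delta=\phi_M-\phi_M'$. The argument for (21), applied with $\hbar=1/|\kappa|$, gives $|\int e^{i\kappa\Delta}d\mu|\le CM/|\kappa|$ for $|\kappa|\ge1$. Integration against a Fejér kernel yields

$$\mu\{|\Delta|\le u\}\le CMu\log(2+1/u).\tag{22}$$

By (13), the overlap of $T_\phi[g+\rho]$ and $T_{\phi'}[g'+\rho']$ is $O(M^3\hbar^3)$. Therefore

$$\Omega_\ell=-\int\big(\rho\bar g'+g\bar\rho'+\rho\bar\rho'\big)e^{2\pi iN\Delta}\,d\mu+O(M^3\hbar^3).$$

The integrand is supported in $|\Delta|\le\frac12$. Multiply it by $N^d$, average over $N$, and sum by parts twice. The result is bounded by $CN_0^{d-1-\delta}(1+N_0|\Delta|)^{-2}$. With (22) we obtain

$$\langle N^dJ_n\rangle=O\big(N_0^{d-2-\delta}\log^2N_0+N_0^{d-3}\log^3N_0\big).\tag{23}$$

## 6. Leading off-diagonal contribution to the form factor

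Let $d\le2$. By (20), the term $\tau^3N^{2d}I_\psi$ in (11) is $O(N^{d-2-2\delta})$. By (18), (20) and (21), the error in (11) is $O(N^{-1}\log^2N)$.

The sum in $\mathcal B$ has $O(\log N_0)$ terms. By (20) and (23), its contribution to $\langle N^d\mathcal B\rangle$ decays as a power of $N_0$. Only $-I_\chi$ survives, and (18) gives, after decreasing $\delta$,

$$\langle K_{\rm SR}\rangle=-2\tau^2+O(N_0^{-\delta}).$$

This proves Theorem 1. ∎

## 7. Breakdown for five or more freedoms

The map of Theorem 2 has $W''\ge3$. It is the product of one nonlinear map and $d-1$ linear maps. We show that its $\tau^3$ term is unbounded. We may let $M\to\infty$ in $I_\psi$, at a cost of $O(N^{-10d})$.

### 7.1 Positivity

Consider first the nonlinear factor, lifted to the plane. The curves $q_{-M}=\text{const}$ are graphs $q_0=Z_M(a,q_1)$, which we relabel so that $Z_M(a,0)=a$. Then $\partial_aZ_M$ is a ratio of two Hessian determinants of the chain $-M+1,\dots,0$.

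By Section 2.1, $Z_M$ and $\log\partial_aZ_M$ converge locally uniformly, together with all $q_1$-derivatives. Thus the unstable leaves form a $C^1$ foliation whose transverse derivative is smooth along the leaves. The same holds for the stable leaves, labelled by $b$. Write the area element as $\mathcal D(a,b)\,da\,db$.

For finite $M$, the area density is $\mathcal D_M=|\partial_a\partial_b\phi_M|$. So $\Delta$ is, up to sign, the area bounded by the leaves $a,a',b,b'$. Let $\alpha$ measure area along the strip between the leaves $a$ and $a'$. The modulus of (16) tends to

$$d\mathsf m=F(a,a',\alpha)\,F(a,a',\alpha')\,da\,da'\,d\alpha\,d\alpha',\qquad\Delta=\pm(\alpha-\alpha'),$$

$$F=\frac{\sqrt{\mathcal D(a,b)\mathcal D(a',b)}}{\big|\int_a^{a'}\mathcal D(\tilde a,b)\,d\tilde a\big|}.\tag{24}$$

An Anosov map of a torus is topologically conjugate to its linear part [21]. It follows that $(a,b)$ are global coordinates and that every strip has infinite area in both directions. It also follows that the group generated by $f$ and $\mathbb Z^2$ acts freely and properly on the triples $(a,a',b)$ with $a\ne a'$. The quotient $\mathcal Q$ is compact.

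Translation in $\alpha$ defines a unitary group $\Theta_\Delta$ on half-densities on $\mathcal Q$, and $F|da\,da'\,d\alpha|^{1/2}$ is such a half-density. By Bochner's theorem,

$$\varrho(\Delta):=(F,\Theta_\Delta F)=\int e^{2\pi i\kappa\Delta}\,d\sigma(\kappa)$$

for a finite, positive, even measure $\sigma$.

Summing $\psi$ over all iterates of a pair of points gives $\omega$. By compactness of $\mathcal Q$, there is $\Delta_0>0$ such that every pair with $0<|\Delta|<\Delta_0$ has an iterate of separation less than $r$. For these pairs $\omega=1$. Hence the image $\nu_0$ of $\beta\psi\,d\mathsf m$ under $\Delta$ has density $\varrho$ on $|\Delta|<\Delta_0$.

### 7.2 The linear factors

Let $z\in\mathbb R^{2d-2}$ be the separation in the linear factors. These factors leave $A_{x'}/A_x$ unchanged. They add to $\Delta$ an invariant quadratic form in $z$, whose Hessian has signature zero and determinant $\pm1$. Stationary phase in $z$ gives

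$$I_\psi=N^{1-d}\Big[\sum_{j=0}^{d+1}\frac{(i\hbar)^j}{j!}\hat\nu_j(N)+O(N^{-d-2})\Big],\qquad\hat\nu_j(N)=\int e^{2\pi iN\Delta}\,d\nu_j.$$

Here $\nu_j$ is the image of $\beta\,\mathcal L^j\psi|_{z=0}\,d\mathsf m$, and $\mathcal L$ is an invariant second-order operator in $z$ with constant coefficients.

For $j\ge1$ and $0<|\Delta|<\Delta_0$, summing over iterates gives $\mathcal L^j\omega=0$. So $\nu_j$ is supported in $\Delta_0\le|\Delta|\le\frac12$, and its contribution decays faster than any power after averaging over $N$.

Equation (20) for $d=1$ gives $\hat\nu_0=O(N^{-3})$, so $N^dI_\psi=O(1)$. Together with (21) and $I_\chi=O(1)$, this shows that the error in (11) is bounded.

Suppose that $\langle K_{\rm SR}\rangle$ is bounded for two values of $\tau$. Eliminating $\mathcal B$ from (11) shows that $\langle N^{d+1}\hat\nu_0(N)\rangle$ is bounded. With $v_1(u)=u^{d+1}v(u)$, Poisson summation gives

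$$\sum_Nv_1(N/N_0)\,\hat\nu_0(N)=\int v_1(\kappa/N_0)\,d\sigma+O(N_0^{-\infty}).$$

The left side is $O(N_0^{-d})$. Since $\sigma\ge0$ and $d\ge5$, we get $\sigma\{|\kappa|>R\}=O(R^{-5})$. Consequently

$$\|(\Theta_\epsilon-1)^3F\|^2=\int|e^{2\pi i\kappa\epsilon}-1|^6\,d\sigma=O(\epsilon^5).\tag{25}$$

### 7.3 The contradiction

Measure $\alpha$ from the stable leaf of the fixed point at the origin. Let $\bar F(\alpha)$ be the integral of $F$ over a small rectangle of pairs $(a,a')$, near the origin and away from $a=a'$. For small $\alpha$, this region embeds in $\mathcal Q$.

By (25), the third differences of $\bar F$ have local $L^2$ norm $O(\epsilon^{5/2})$. Thus $\bar F$ lies locally in the Besov space $B^{5/2}_{2,\infty}$, which embeds in $B^2_{\infty,\infty}$ [22]. The derivative of a function in the latter space has modulus of continuity $O(\epsilon|\log\epsilon|)$. Hence

$$\bar F(\alpha)=\bar F(0)+\bar F'(0)\alpha+O(\alpha^2|\log\alpha|).$$

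The Appendix shows instead that, as $\alpha\downarrow0$,

$$\bar F(\alpha)=\bar F(0)+k_1\alpha+k_2\,\alpha^2\log^2\alpha+O(\alpha^2|\log\alpha|),\qquad k_2>0.\tag{26}$$

This contradiction proves Theorem 2. ∎

The example is a direct product, so it does not bear on the conjecture [1] itself. It is, however, analytic, uniformly hyperbolic, mixing and time-reversal invariant. These properties therefore do not suffice for the value $-2\tau^2$ when the partners carry their true actions and Gutzwiller amplitudes. We have not shown that the divergence is generic.

## Appendix: Expansion at the fixed point

By Moser's theorem [23], there are analytic area-preserving coordinates near the origin in which

$$f(u,s)=(ue^{\lambda(I)},se^{-\lambda(I)}),\qquad I=us,\qquad\lambda(I)=\lambda_0+\lambda_1I+\dots$$

The map is odd, so $q=p_1u+p_2s+O(|(u,s)|^3)$ with $p_1p_2\neq0$. Compare the coefficients of $u^2s$ in

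$$q\circ f+q\circ f^{-1}=3q+\tfrac{2\pi^2}3q^3+\dots$$

This gives $\lambda_1=\pi^2p_1p_2/\sinh\lambda_0\ne0$.

Write the unstable leaves as $s=Z(a,u)$ with $Z(a,0)=a$, and let the stable leaf $b$ pass through $(b,0)$. For $b\downarrow0$, choose $n=\lambda_0^{-1}\log(1/b)+O(1)$ so that $be^{n\lambda_0}$ lies in a fixed small interval. The $n$th image of the leaf $b$ is then $u=be^{n\lambda_0+h(I)}$, where $h(0)=0$ and $h$ is uniformly smooth.

Pull this curve back and use the parameter $\zeta=I/b$. The leaf $b$ becomes

$$u=b+O(nb^2),\qquad s=\zeta e^{\mu\zeta}+O(nb^2),\qquad\mu=b\,(n\lambda_1-h'(0)),\tag{27}$$

where the errors also hold for one derivative in $\zeta$.

Let $P=\int\mathcal D(a,b)\,da$ along the stable leaf. Then (24) reads

$$F=\frac{\sqrt{\partial_aP(a)\,\partial_{a'}P(a')}}{|P(a)-P(a')|},$$

which is unchanged by Möbius transformations of $P$. Since $f$ preserves area and both foliations, it transports $P$ affinely.

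On the image leaf, $P$ is a uniformly smooth, regular function of $I$. After normalization, $P=\zeta+kb\zeta^2+O(b^2)$ with bounded $k$. This is a Möbius function of $\zeta$ up to $O(b^2)$ in $C^1$. We may therefore replace $P$ by $\zeta$, at a cost of $O(b^2)$.

For $s=\zeta e^{\mu\zeta}$, Taylor expansion gives

$$\frac{\sqrt{d\zeta\,d\zeta'}}{|\zeta-\zeta'|}=\frac{\sqrt{ds\,ds'}}{|s-s'|}\Big[1+\frac{\mu^2}4(\zeta-\zeta')^2+O(\mu^3)\Big].$$

By (27), the leaf $a$ meets the leaf $b$ at $s=Z(a,b)+O(nb^2)$, and the same estimate holds for $\partial_as$. Hence

$$F=F^0(b)\Big[1+\tfrac14\lambda_1^2n^2b^2(a-a')^2\Big]+O(nb^2),\qquad F^0(b)=\frac{\sqrt{Z_a(a,b)Z_a(a',b)}}{|Z(a,b)-Z(a',b)|}.$$

The function $F^0$ is smooth in $b$, with $F^0(0)=1/|a-a'|$. The area is $\alpha=|a-a'|b+O(nb^2)$. It follows that

$$F=\frac1{|a-a'|}\Big[1+k(a,a')\alpha+\frac{\lambda_1^2}{4\lambda_0^2}\alpha^2\log^2\alpha\Big]+O(\alpha^2|\log\alpha|),$$

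uniformly on the rectangle, with bounded $k(a,a')$. Integration over $a$ and $a'$ gives (26).
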